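\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Vanishing viscosity on the Wasserstein space]{Vanishing viscosity on the Wasserstein space:\\ a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
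We revisit Tangpi's vanishing viscosity theorem for semilinear PDEs on the space of probability measures. An explicit example shows that the theorem is false as stated: the control in the limiting problem must not move the measure argument. We prove the corrected statement under the same assumptions on the data, and without ellipticity. The proof traps the solution between two optimization problems over deterministic controls and then applies Gronwall's lemma. We also show that the value function of the original statement is the limit of a different second order equation.
\end{abstract}

\maketitle

\section{Introduction}

For a Hamiltonian $f$ that is convex in the gradient, the solutions of
\[
\partial_t v_n+\tfrac1{2n}\Delta v_n+f(t,\partial_xv_n)=0,\qquad v_n(1,\cdot)=F,
\]
converge under mild conditions to the value of a deterministic control problem, see \cite{Fl,FS}. Probabilistic proofs allowing very general growth of $f$ were given in \cite{BLT,BK}. Tangpi \cite{Tan} studied the same question for the equation
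\begin{equation}\label{eq:PDE}
\begin{cases}
\partial_t\cV_n+b\cdot\partial_x\cV_n+\frac1{2n}\Tr[\sigma\sigma^\top\partial_{xx}\cV_n]+f(t,\sigma^\top\partial_x\cV_n,x,\mu)\\[2pt]
\quad+\displaystyle\int_{\R^m}\Big(b(t,a,\mu)\cdot\partial_\mu\cV_n(a)+\tfrac1{2n}\Tr[\sigma\sigma^\top\partial_a\partial_\mu\cV_n(a)]\Big)\mu(\mathrm da)=0,\\[2pt]
\cV_n(1,x,\mu)=F(x,\mu)
\end{cases}
\end{equation}
on $[0,1]\times\R^m\times\cP_2$. Here $\cP_2=\cP_2(\R^m)$ carries the Wasserstein distance $\cW_2$, $\partial_\mu$ is the Lions derivative, and $\sigma\in\R^{m\times d}$ is constant. The data are Borel, $F$ is bounded and continuous, and for some $\ell>0$:
\begin{itemize}
\item[$(A1)$] $f(t,z,x,\mu)=f_1(t,z)+f_2(t,x,\mu)$, where $f_2$ is bounded and $\ell$-Lipschitz in $(x,\mu)$. Each $f_1(t,\cdot)$ is convex, nonnegative, superlinear and zero at the origin, and $\Lambda_r(t):=\sup_{|z|\le r}f_1(t,z)$ is integrable on $[0,1]$ for every $r$.
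\item[$(A2)$] $b(t,x,\mu)$ is $\ell$-Lipschitz in $(x,\mu)$, and $|b(t,x,\mu)|\le\ell(1+|x|+\cW_2(\mu,\delta_0))$.
\end{itemize}
These are the conditions of \cite{Tan}, where $\sigma\sigma^\top$ is in addition positive definite. The conjugate of $f$ in $z$ is $g(t,q,x,\mu)=g_1(t,q)-f_2(t,x,\mu)$, where $g_1(t,q):=\sup_z(q\cdot z-f_1(t,z))$.

A \emph{solution} of \eqref{eq:PDE} will mean a classical solution, regular in the sense of Subsection \ref{sec:prelim}, such that
\begin{equation}\label{eq:growth}
|\cV_n(t,x,\mu)|\le C_{n,K}(1+|x|)\quad\text{on }[0,1]\times\R^m\times K,\text{ for every compact }K\subset\cP_2 .
\end{equation}
No uniformity in $n$ is required. No growth class is specified in \cite{Tan}, but without one the sequence $\cV_n$ need not converge at all, see Remark \ref{rem:growth}.

Let $W$ be a $d$-dimensional Brownian motion with completed filtration $(\cF_t)$, and let $\xi\in L^2(\cF_s)$ have law $\mu$. The main theorem of \cite{Tan} (Theorem 1.1 there) asserts that, if $\mu$ is absolutely continuous, then almost surely
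\begin{equation}\label{eq:claim}
\cV_n(s,\xi,\mu)\to\esssup_\phi\E\bigg[F\big(\Phi(1),\mu^\phi(1)\big)-\int_s^1g\big(t,\phi(t,\Phi(t)),\Phi(t),\mu^\phi(t)\big)\diff t\,\bigg|\,\cF_s\bigg],
\end{equation}
where, in the sense of distributions,
\begin{equation}\label{eq:CE}
\partial_t\mu^\phi+\nabla\cdot\big(\mu^\phi\,[\,b(t,\cdot,\mu^\phi(t))+\sigma\phi(t,\cdot)\,]\big)=0,\qquad\mu^\phi(s)=\mu .
\end{equation}
Throughout, $\phi:[s,1]\times\R^m\to\R^d$ is Borel, $\mu^\phi\in C([s,1];\cP_2)$, and $\int_s^1\!\int|\phi|^2\diff\mu^\phi(t)\diff t<\infty$. Letting $\phi$ depend on the deterministic curve $\mu^\phi$ as well adds nothing. To spell out the conditional distributions $\mu^\phi(\,\cdot\,|\cF_s)$ used in \cite{Tan}, we have written $\Phi$ for a \emph{realization} of $\mu^\phi$. This is a process with $\Phi(s)=\xi$ and marginals $\mu^\phi(t)$ whose paths are integral curves of the vector field in square brackets. If $\phi$ admits several solutions or realizations, the supremum includes all of them.

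This assertion cannot be proved as it stands.

\begin{proposition}\label{prop:false}
The convergence \eqref{eq:claim} fails for $m=d=1$, $\sigma=1$, $b=0$, $f=\frac12z^2$ and $F(x,\mu)=\sin\big(\int a\,\mu(\mathrm da)\big)$.
\end{proposition}

\begin{proof}
These data satisfy all the hypotheses of \cite{Tan}. The smooth bounded function $\cV_n:=F$ solves \eqref{eq:PDE} for every $n$, since $\partial_t\cV_n$, $\partial_x\cV_n$ and $\partial_a\partial_\mu\cV_n$ vanish. For $s=\frac12$ and $\xi=W(\frac12)$ we get $\cV_n(s,\xi,\mu)=0$. But $\phi\equiv1$ translates $\mu$ by $\frac12$ at cost $\frac14$, so the right side of \eqref{eq:claim} is at least $\sin\frac12-\frac14>0$.
\end{proof}

Neither $F$ nor this $\phi$ depends on $x$, so the example is unaffected by how the conditioning is interpreted. Since $b=0$, it refutes both parts of \cite[Theorem 1.1]{Tan}. The error enters through the representation \cite[Theorem 2.1]{Tan}. Its proof adds the same control to all $N$ particles of an approximating system, while paying to shift only one of their Brownian motions.

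Equation \eqref{eq:PDE} is linear in $\partial_\mu\cV_n$, so its measure argument is not controlled. Accordingly, let $\mu^0$ be the flow \eqref{eq:CE} with $\phi=0$. That is, $\mu^0(t)=\law(Y(t))$, where $\dot Y=b(t,Y,\law(Y))$ and $Y(s)\sim\mu$. For $q\in\cH:=L^2([s,1];\R^d)$, let $\Phi^q$ solve $\dot\Phi^q=b(t,\Phi^q,\mu^0(t))+\sigma q$ with $\Phi^q(s)=x$, and put
\[
J(x,q):=F\big(\Phi^q(1),\mu^0(1)\big)-\int_s^1g\big(t,q(t),\Phi^q(t),\mu^0(t)\big)\diff t,\qquad \cV(s,x,\mu):=\sup_{q\in\cH}J(x,q).
\]
Our main result says that \eqref{eq:claim} becomes true once $\mu^0$ is placed in the measure arguments of $b$, $g$ and $F$.

\begin{theorem}\label{thm:main}
Assume $(A1)$ and $(A2)$, let $F$ be bounded and continuous, and let $\cV_n$ solve \eqref{eq:PDE}. Then $\cV_n\to\cV$ at every point of $[0,1]\times\R^m\times\cP_2$. Moreover, for every $s\in[0,1]$ and every $\xi\in L^2(\cF_s)$ with law $\mu$, almost surely
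\begin{equation}\label{eq:main}
\cV_n(s,\xi,\mu)\to\esssup_\phi\E\bigg[F\big(\Phi(1),\mu^0(1)\big)-\int_s^1g\big(t,\phi(t,\Phi(t)),\Phi(t),\mu^0(t)\big)\diff t\,\bigg|\,\cF_s\bigg],
\end{equation}
where $\Phi$ is a realization of a solution of
\[
\partial_t\mu^\phi+\nabla\cdot\big(\mu^\phi\,[\,b(t,\cdot,\mu^0(t))+\sigma\phi(t,\cdot)\,]\big)=0,\qquad\mu^\phi(s)=\mu .
\]
If $F$ is also Lipschitz, then $\sup|\cV_n-\cV|\le C/\sqrt n$.
\end{theorem}

Neither ellipticity nor absolute continuity of $\mu$ is needed. When the data do not depend on the measure, \eqref{eq:main} and \eqref{eq:claim} coincide.

One may instead keep the control problem in \eqref{eq:claim} and correct the equation. Set $\widetilde F(\mu):=\int F(a,\mu)\,\mu(\mathrm da)$ and, with the supremum taken over solutions of \eqref{eq:CE},
\[
\cU(s,\mu):=\sup_\phi\bigg(\widetilde F(\mu^\phi(1))-\int_s^1\!\!\int_{\R^m}g\big(t,\phi(t,a),a,\mu^\phi(t)\big)\,\mu^\phi(t)(\mathrm da)\diff t\bigg).
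\]
The nonlinearity must then act on the measure derivative:
\begin{equation}\label{eq:HJB}
\partial_t\cU_n+\int_{\R^m}\Big(b\cdot\partial_\mu\cU_n+\tfrac1{2n}\Tr[\sigma\sigma^\top\partial_a\partial_\mu\cU_n]+f(t,\sigma^\top\partial_\mu\cU_n,a,\mu)\Big)\mu(\mathrm da)=0,\qquad\cU_n(1,\cdot)=\widetilde F .
\end{equation}
For this complement we work with a smaller class of solutions.

\begin{theorem}\label{thm:MFC}
Let the data be as in Theorem \ref{thm:main}. Let $\cU_n$ be regular solutions of \eqref{eq:HJB} such that $\partial_\mu\cU_n(t,\mu)(a)$ is bounded and Lipschitz in $(\mu,a)$, uniformly in $t<1$, with constants that may depend on $n$. Then $\sup|\cU_n-\cU|\le C/\sqrt n$ with $C$ independent of $n$.
\end{theorem}

The need to keep the uncontrolled law in a controlled McKean--Vlasov equation was pointed out by Liu, Song, Zhai and Zhang \cite{LSZZ}, who corrected an analogous error in the large deviations literature. Freezing the flow of measures is the standard way to treat equations like \eqref{eq:PDE}, see \cite{BLPR,CCD}. Theorem \ref{thm:MFC} is close to known results. Ciampa and Rossi \cite{CR} study vanishing viscosity for mean field control problems. Ceccherini Silberstein and Tonon \cite{CST} obtain the rate $n^{-1/2}$ for viscosity solutions of equations of the type \eqref{eq:HJB}, under different assumptions, by doubling variables with an entropy penalization.

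The argument of \cite{Tan} passes through minimal supersolutions of BSDEs, Sobolev theory for parabolic equations, SDEs with measurable drift, propagation of chaos, tightness of nearly optimal controls and a mimicking theorem. We use none of these, and we never take a limit of controls. Instead, we show that $\cV_n$ lies between the value obtained by a controller who sees none of the noise and the value obtained by one who knows all of it in advance. Both optimize over the deterministic set $\cH$, so a single pathwise estimate sends both values to $\cV$. The ingredients are classical: verification by It\^o's formula and comparison of noisy and noiseless paths \cite{Fl,FS}, Moreau's regularization \cite{Mor}, and the perfect information bound of stochastic optimization \cite{Mad,Rog}.

Section \ref{sec:bound} establishes the two-sided bound and Section \ref{sec:limit} deduces Theorem \ref{thm:main}. Theorem \ref{thm:MFC} is proved in the last section.

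\section{A two-sided variational bound}\label{sec:bound}

\subsection{Preliminaries}\label{sec:prelim}

We call a function $u$ on $[0,1]\times\R^m\times\cP_2$ \emph{regular} if it is continuous and the following holds on $\{t<1\}$. The derivatives $\partial_tu$, $\partial_xu$, $\partial_{xx}u$, $\partial_\mu u(a)$ and $\partial_a\partial_\mu u(a)$ exist, are locally bounded and are jointly continuous (the last two at points with $a\in\operatorname{supp}\mu$), and $\int(|\partial_\mu u|^2+|\partial_a\partial_\mu u|^2)\diff\mu$ is bounded on compact sets.

Besides the well-posedness of McKean--Vlasov equations with Lipschitz coefficients, we quote two results.

\smallskip
$\bullet$ \emph{It\^o's formula} \cite[Section 5.6, Proposition 5.102]{CD}. Let $u$ be regular and let $X,Y$ be It\^o processes. Suppose that $Y$ has a square integrable initial value, a drift $\beta$ with $\E\int|\beta|^2\diff t<\infty$, and a constant diffusion matrix $\gamma$. Then, for $t<1$, the process $u(t,X(t),\law(Y(t)))$ obeys the usual It\^o formula in $(t,x)$ with the additional drift
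\[
\widetilde\E\Big[\widetilde\beta(t)\cdot\partial_\mu u(\widetilde Y(t))+\tfrac12\Tr\big[\gamma\gamma^\top\partial_a\partial_\mu u(\widetilde Y(t))\big]\Big],
\]
where the expectation acts on an independent copy $(\widetilde Y,\widetilde\beta)$ of $(Y,\beta)$.

\smallskip
$\bullet$ \emph{Superposition principle} \cite[Theorem 8.2.1]{AGS}. Let $\nu\in C([s,1];\cP_2)$ solve $\partial_t\nu+\nabla\cdot(\nu c)=0$, with $c$ Borel and $\int_s^1\!\int|c|^2\diff\nu(t)\diff t<\infty$. Then there is a random absolutely continuous path $\Phi$ with marginals $\nu(t)$ such that $\dot\Phi=c(t,\Phi)$ a.e.

\smallskip
The second result is needed only in Section \ref{sec:MFC}. It also shows that every $\mu^\phi$ in the introduction has a realization: draw $\Phi$ from its conditional law given $\Phi(s)=\xi$, using the independent variable $W(1)-W(s)$.

By $(A1)$, the function $g_1(t,\cdot)$ is finite and convex, its conjugate is $f_1(t,\cdot)$, and
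\begin{equation}\label{eq:g}
g_1\ge0,\qquad g_1(t,0)=0,\qquad g_1(t,q)\ge r|q|-\Lambda_r(t)\quad\text{for all }r\ge0 .
\end{equation}
The last inequality follows by taking $z=rq/|q|$ in the definition of $g_1$. We write $\|q\|_1=\int_s^1|q|\diff t$, and $\|\cdot\|_\infty$ for the supremum norm.

Both theorems are trivial at $s=1$, so fix $s<1$, $x\in\R^m$ and $\mu\in\cP_2$. Put $w_n(t):=n^{-1/2}\sigma(W(t)-W(s))$. Let $\mu_n\in C([s,1];\cP_2)$ be the flow of laws of
\[
\mathrm dY_n=b(t,Y_n,\law(Y_n))\diff t+\mathrm dw_n,\qquad Y_n(s)\sim\mu,
\]
with $Y_n(s)$ independent of $w_n$, on an enlarged space if necessary. For $q\in\cH$, solve path by path
\[
X^q_n(t)=x+\int_s^t\big[b(u,X_n^q(u),\mu_n(u))+\sigma q(u)\big]\diff u+w_n(t),
\]
and define the random reward
\[
J_n(q):=F\big(X^q_n(1),\mu_n(1)\big)-\int_s^1g\big(t,q(t),X_n^q(t),\mu_n(t)\big)\diff t\in[-\infty,\infty).
\]
Being pathwise, these definitions apply equally to random $q$. Gronwall's lemma gives
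\begin{equation}\label{eq:apriori}
\|X^q_n\|_\infty\le C\big(1+\|q\|_1+\|w_n\|_\infty\big),\qquad\|\Phi^q\|_\infty\le C\big(1+\|q\|_1\big),
\end{equation}
with $C$ deterministic and independent of $q$. The quantity $\sup_{q\in\cH}J_n(q)$ is bounded. It is also a lower semicontinuous function of the path $w_n$, hence measurable.

\begin{proposition}\label{prop:bound}
Under the assumptions of Theorem \ref{thm:main},
\[
\sup_{q\in\cH}\E[J_n(q)]\;\le\;\cV_n(s,x,\mu)\;\le\;\E\Big[\sup_{q\in\cH}J_n(q)\Big].
\]
\end{proposition}

\subsection{Proof of the variational bound}

We first show that near equality in Fenchel's inequality can be achieved by a Lipschitz map.

\begin{lemma}\label{lem:Moreau}
Let $r,\varepsilon>0$. There are a Borel map $\alpha(t,z)$, Lipschitz in $z$ uniformly in $t$ and with $\alpha(t,0)=0$, and a function $e\ge0$ with $\int_0^1e\diff t\le\varepsilon$, such that
\[
f_1(t,z)-\alpha(t,z)\cdot z\le-g_1(t,\alpha(t,z))+e(t)\qquad\text{whenever }|z|\le r .
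\]
\end{lemma}

\begin{proof}
For $\delta>0$ let $f^\delta(t,z):=\max_q\big(q\cdot z-g_1(t,q)-\frac\delta2|q|^2\big)$. By strong concavity, the maximizer $\alpha=\partial_zf^\delta$ is unique and $1/\delta$-Lipschitz in $z$. It vanishes at $z=0$ by \eqref{eq:g}. The stated inequality holds with $e(t):=\sup_{|z|\le r}(f_1-f^\delta)(t,z)$. As $\delta\downarrow0$ we have $0\le f^\delta\uparrow f_1$, so $e(t)\to0$ for each $t$ by Dini's theorem. Since $e\le\Lambda_r$, dominated convergence gives $\int_0^1e\diff t\le\varepsilon$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
Here $n$ is fixed and constants may depend on it. Put $v(t,y):=\cV_n(t,y,\mu_n(t))$ and $z:=\sigma^\top\partial_yv$. The function $v$ is continuous on $[s,1]\times\R^m$ and has linear growth by \eqref{eq:growth}.

Let $q$ be an element of $\cH$ or a bounded progressive process, and let $X=X_n^q$. For large $k$ set
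\[
\tau_k:=\inf\{t\ge s:|X(t)|\ge k\}\wedge(1-1/k).
\]
Up to $\tau_k$ the process $z(t,X(t))$ is bounded, so It\^o's formula and \eqref{eq:PDE} give
\begin{equation}\label{eq:Ito}
v(s,x)=\E\bigg[v(\tau_k,X(\tau_k))+\int_s^{\tau_k}\Big(f\big(t,z(t,X),X,\mu_n\big)-q\cdot z(t,X)\Big)\diff t\bigg].
\end{equation}

\emph{Step 1: The lower bound.} Let $q\in\cH$. We may assume $\int_s^1g_1(t,q)\diff t<\infty$. The integrand in \eqref{eq:Ito} is at least $-g(t,q,X,\mu_n)$. Letting $k\to\infty$, with domination supplied by \eqref{eq:apriori}, we obtain $v(s,x)\ge\E[J_n(q)]$.

\smallskip
\emph{Step 2: The upper bound.} On the cylinder $[s,1-1/k]\times\{|y|\le k\}$, the function $z$ is bounded by some $r$ and is Lipschitz in $y$. Take $\alpha$ from Lemma \ref{lem:Moreau} with this $r$ and $\varepsilon=1/k$. The feedback $\alpha(t,z(t,y))$ is bounded and Lipschitz in $y$ on the cylinder, so the state equation with this feedback can be solved up to its exit time $\tau_k$. Let $q_k$ be the resulting bounded control, extended by $0$ after $\tau_k$, and let $X_k:=X_n^{q_k}$. By \eqref{eq:Ito},
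\[
v(s,x)\le\E[R_k]+\frac1k,\qquad R_k:=v(\tau_k,X_k(\tau_k))-\int_s^{\tau_k}g(t,q_k,X_k,\mu_n)\diff t .
\]
By \eqref{eq:apriori}, the first term of $R_k$ is at most $C_1(1+\|q_k\|_1+\|w_n\|_\infty)$. Applying \eqref{eq:g} with $r=C_1+1$ gives
\begin{equation}\label{eq:R}
R_k\le C_2\big(1+\|w_n\|_\infty\big)-\|q_k\|_1,
\end{equation}
with $C_1,C_2$ independent of $k$. Fatou's lemma now yields $v(s,x)\le\E[\limsup_kR_k]$. It remains to check that $\limsup_kR_k\le\sup_{q\in\cH}J_n(q)$ on each path.

Fix a path on which the upper limit is not $-\infty$, and a subsequence along which $R_k$ converges to it. Along this subsequence $\|q_k\|_1$ is bounded by \eqref{eq:R}, so $\|X_k\|_\infty$ is bounded by \eqref{eq:apriori}. Hence $\tau_k=1-1/k$ eventually. Since $q_k=0$ after $\tau_k$,
\[
X_k(1)-X_k(\tau_k)=w_n(1)-w_n(1-1/k)+O(1/k)\to0 .
\]
The function $v$ is uniformly continuous on compact sets, $v(1,\cdot)=F(\cdot,\mu_n(1))$, and $g(t,0,\cdot,\cdot)=-f_2$ is bounded. Therefore $R_k-J_n(q_k)\to0$ along the subsequence. On the fixed path each $q_k$ is an element of $\cH$, which proves the claim.
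\end{proof}

\section{Scaling limits}\label{sec:limit}

\subsection{A pathwise zero-noise estimate}

Start $Y_n$ and $Y$ from the same random variable. By $(A2)$,
\[
\|Y_n(t)-Y(t)\|_{L^2}\le2\ell\int_s^t\|Y_n(u)-Y(u)\|_{L^2}\diff u+\|w_n(t)\|_{L^2},
\]
and Gronwall's lemma gives
\begin{equation}\label{eq:flows}
\cW_2(\mu_n(t),\mu^0(t))\le\|Y_n(t)-Y(t)\|_{L^2}\le C/\sqrt n .
\end{equation}
The control cancels in the difference $X_n^q-\Phi^q$. A second use of Gronwall's lemma therefore shows that, for all $q\in\cH$ and $t\in[s,1]$,
\begin{equation}\label{eq:paths}
|X_n^q(t)-\Phi^q(t)|+\cW_2(\mu_n(t),\mu^0(t))\le\rho_n:=\frac C{\sqrt n}\big(1+\|W\|_\infty\big).
\end{equation}
In both estimates $C$ depends only on $\ell$ and $\sigma$.

\subsection{Vanishing viscosity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: Convergence.} Let $M:=\|F\|_\infty+\|f_2\|_\infty$. Both $J_n(q)$ and $J(x,q)$ are at most $M-\int_s^1g_1(t,q)\diff t$, and both are at least $-M$ when $q=0$. Their suprema may thus be restricted to
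\[
\cH_0:=\Big\{q\in\cH:\int_s^1g_1(t,q(t))\diff t\le2M\Big\}.
\]
On $\cH_0$ we have $\|q\|_1\le2M+\int_0^1\Lambda_1\diff t$ by \eqref{eq:g}. By \eqref{eq:apriori}, the points $(\Phi^q(1),\mu^0(1))$ with $q\in\cH_0$ lie in a compact set $K=\{|y|\le R\}\times\{\mu^0(1)\}$. Put
\[
\theta(\rho):=\sup\big\{|F(p)-F(p')|:\ p\in K,\ p'\in\R^m\times\cP_2,\ \operatorname{dist}(p,p')\le\rho\big\}.
\]
This function is bounded, and it tends to $0$ with $\rho$ because $F$ is continuous and $K$ is compact. The cost $g_1$ cancels in $J_n(q)-J(x,q)$, so \eqref{eq:paths} gives
\[
|J_n(q)-J(x,q)|\le\theta(\rho_n)+\ell\rho_n\qquad\text{for all }q\in\cH_0 .
\]
Inserting this on both sides of Proposition \ref{prop:bound}, we get
\[
|\cV_n(s,x,\mu)-\cV(s,x,\mu)|\le\E\big[\theta(\rho_n)+\ell\rho_n\big],
\]
which tends to $0$ by dominated convergence. If $F$ is Lipschitz, the right side is at most $C/\sqrt n$ uniformly in $(s,x,\mu)$.

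\smallskip
\emph{Step 2: The feedback formula.} We must identify $\cV(s,\xi,\mu)$ with the right side of \eqref{eq:main}. The variable inside the conditional expectation equals $J(\xi,q)$ with $q(t)=\phi(t,\Phi(t))$. It is therefore at most $\cV(s,\xi,\mu)$, which is $\cF_s$-measurable.

Conversely, $J(\cdot,q)$ is continuous on $\R^m$ for each $q\in\cH_0$. By Lindel\"of's property, applied to the open sets $\{(y,c):c<J(y,q)\}$, there are $q_1,q_2,\ldots\in\cH_0$ with $\cV(s,\cdot,\mu)=\sup_jJ(\cdot,q_j)$. The feedback $\phi(t,y):=q_j(t)$ is admissible and has conditional reward $J(\xi,q_j)$. Taking the supremum over $j$ completes the proof.
\end{proof}

\begin{remark}\label{rem:growth}
Condition \eqref{eq:growth} cannot simply be dropped. To see this we use a null solution of the heat equation of the type constructed by Chung and Kim \cite{CK}. Let $\Gamma$ be the boundary of the half-strip $\{\operatorname{Re}\zeta>0,\ |\operatorname{Im}\zeta|<\pi\}$, with its vertical side oriented upward. For $t>0$ set
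\[
u(t,y):=\frac1{2\pi i}\int_\Gamma\frac{e^{-(y-\zeta)^2/2t}}{\sqrt{2\pi t}}\exp(e^\zeta)\diff\zeta .
\]
This real function solves $\partial_tu=\frac12\partial_{yy}u$ and is integrable in $y$, with $\int u\diff y=\frac1{2\pi i}\int_\Gamma\exp(e^\zeta)\diff\zeta=1$. Moving the vertical side far to the right shows that $u(t,\cdot)\to0$ locally uniformly as $t\downarrow0$.

Take a nonzero $\psi\in C_c^\infty(\R)$ and define
\[
\cV_n(t,x):=(-1)^n\int\psi(x-y/\sqrt n)\,u(1-t,y)\diff y,\qquad L(t):=\|\psi'\|_\infty\int|u(1-t,y)|\diff y,
\]
both extended by $0$ at $t=1$. The Hamiltonian $f(t,z)=((|z|-L(t))^+)^2$ satisfies $(A1)$ and vanishes at $z=\partial_x\cV_n$. Hence $\cV_n$ is regular and satisfies \eqref{eq:PDE} with $\sigma=1$, $b=0$ and $F=0$. But $(-1)^n\cV_n(t,\cdot)\to\psi$ for every $t<1$, so $\cV_n$ does not converge.
\end{remark}

\section{The mean field control problem}\label{sec:MFC}

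Lemma \ref{lem:Moreau} and Gronwall's lemma also handle the case in which the law is controlled.

\begin{proof}[Proof of Theorem \ref{thm:MFC}]
Since $\partial_\mu\cU_1$ is bounded, the functions $\cU_1(t,\cdot)$ are uniformly $\cW_2$-Lipschitz, and hence so is $\widetilde F$.

By a \emph{control} we now mean a filtered probability space with a Brownian motion $W$, an initial value of law $\mu$ known at time $s$, and a progressive process $q$ with $\E\int_s^1|q|^2\diff t<\infty$. For $1\le n\le\infty$, with $w_\infty:=0$, let $X_n$ start from this initial value and solve
\[
\mathrm dX_n=\big[b(t,X_n,\nu_n(t))+\sigma q\big]\diff t+\mathrm dw_n,\qquad\nu_n(t)=\law(X_n(t)).
\]
Put $I_n(q):=\widetilde F(\nu_n(1))-\E\int_s^1g(t,q,X_n,\nu_n)\diff t$. As in \eqref{eq:flows}, we have $\|X_n(t)-X_\infty(t)\|_{L^2}\le C/\sqrt n$ for every control. Since $\widetilde F$ and $f_2$ are Lipschitz, it follows that $|\sup I_n-\sup I_\infty|\le C/\sqrt n$, uniformly in $(s,\mu)$. It remains to identify the two suprema.

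\smallskip
\emph{Step 1: $\sup I_n=\cU_n(s,\mu)$ for $n<\infty$.} The process $Z(t):=\sigma^\top\partial_\mu\cU_n(t,\nu_n(t))(X_n(t))$ is bounded by a number $r$ that does not depend on the control. Apply It\^o's formula on $[s,T]$, use \eqref{eq:HJB}, and let $T\uparrow1$. This gives
\[
\cU_n(s,\mu)=\widetilde F(\nu_n(1))+\E\int_s^1\big(f(t,Z,X_n,\nu_n)-q\cdot Z\big)\diff t\ge I_n(q).
\]
Given $\varepsilon>0$, take $\alpha$ from Lemma \ref{lem:Moreau}. The choice $q=\alpha(t,Z)$ leads to a McKean--Vlasov equation with Lipschitz coefficients, so it defines a bounded control. For this control the same identity yields $\cU_n(s,\mu)\le I_n(q)+\varepsilon$.

\smallskip
\emph{Step 2: $\sup I_\infty=\cU(s,\mu)$.} Given a control, condition $q$ on $(t,X_\infty(t))$ under $\mathrm dt\otimes\mathbb P$. This produces a Borel map $\phi$ with $\phi(t,X_\infty(t))=\E[q(t)\,|\,X_\infty(t)]$ for a.e.\ $t$. Differentiating test functions along $X_\infty$ shows that $\mu^\phi:=\nu_\infty$ solves \eqref{eq:CE}. By Jensen's inequality, $\phi$ is square integrable and costs no more than $q$. Thus $I_\infty(q)\le\cU(s,\mu)$.

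Conversely, let $(\phi,\mu^\phi)$ solve \eqref{eq:CE} and take $\Phi$ from the superposition principle. Adjoin an independent Brownian motion and include the whole path $\Phi$ in the initial $\sigma$-field. Then $q:=\phi(\cdot,\Phi)$, with initial value $\Phi(s)$, is a control. By uniqueness $X_\infty=\Phi$, so $I_\infty(q)$ is the reward of $(\phi,\mu^\phi)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Second edition, Birkh\"auser, 2008.

\bibitem{BLT} J.~Backhoff-Veraguas, D.~Lacker and L.~Tangpi. Nonexponential Sanov and Schilder theorems on Wiener space: BSDEs, Schr\"odinger problems and control. \emph{Ann. Appl. Probab.}, 30:1321--1367, 2020.

\bibitem{BK} E.~Bayraktar and C.~Keller. Path-dependent Hamilton--Jacobi equations with super-quadratic growth in the gradient and the vanishing viscosity method. arXiv:2102.00038.

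\bibitem{BLPR} R.~Buckdahn, J.~Li, S.~Peng and C.~Rainer. Mean-field stochastic differential equations and associated PDEs. \emph{Ann. Probab.}, 45:824--878, 2017.

\bibitem{CD} R.~Carmona and F.~Delarue. \emph{Probabilistic Theory of Mean Field Games with Applications I}. Springer, 2018.

\bibitem{CST} G.~Ceccherini Silberstein and D.~Tonon. On viscosity solutions of Hamilton--Jacobi equations in the Wasserstein space and the vanishing viscosity limit. arXiv:2512.14568.

\bibitem{CCD} J.-F.~Chassagneux, D.~Crisan and F.~Delarue. A probabilistic approach to classical solutions of the master equation for large population equilibria. \emph{Mem. Amer. Math. Soc.}, 280, 2022.

\bibitem{CK} S.-Y.~Chung and D.~Kim. An example of nonuniqueness of the Cauchy problem for the heat equation. \emph{Comm. Partial Differential Equations}, 19:1257--1261, 1994.

\bibitem{CR} G.~Ciampa and F.~Rossi. Vanishing viscosity in mean-field optimal control. arXiv:2111.13015.

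\bibitem{Fl} W.~H.~Fleming. Stochastic control for small noise intensities. \emph{SIAM J. Control}, 9:473--517, 1971.

\bibitem{FS} W.~H.~Fleming and H.~M.~Soner. \emph{Controlled Markov Processes and Viscosity Solutions}. Second edition, Springer, 2006.

\bibitem{LSZZ} W.~Liu, Y.~Song, J.~Zhai and T.~Zhang. Large and moderate deviation principles for McKean--Vlasov SDEs with jumps. arXiv:2011.08403.

\bibitem{Mad} A.~Madansky. Inequalities for stochastic linear programming problems. \emph{Management Sci.}, 6:197--204, 1960.

\bibitem{Mor} J.-J.~Moreau. Proximit\'e et dualit\'e dans un espace hilbertien. \emph{Bull. Soc. Math. France}, 93:273--299, 1965.

\bibitem{Rog} L.~C.~G.~Rogers. Pathwise stochastic optimal control. \emph{SIAM J. Control Optim.}, 46:1116--1132, 2007.

\bibitem{Tan} L.~Tangpi. A probabilistic approach to vanishing viscosity for PDEs on the Wasserstein space. arXiv:2206.01778, 2022. Statements and numbering refer to this arXiv version.

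\end{thebibliography}

\end{document}
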